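\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\bnorm[1]{\bigl\lVert#1\bigr\rVert}
\newcommand\Bnorm[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\om{\omega}
\newcommand\sg{\sigma}
\newcommand\al{\alpha}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\W[2]{\textup{(W$_{#1,#2}$)}}
\DeclareMathOperator*{\Ave}{Ave}

\begin{document}
\title[Failure of vector-valued Whitney-type extension theorems]{A short proof of the failure of vector-valued Whitney-type extension theorems in Banach spaces}
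\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025 M.~Johanis proved that the $C^{1,1}$, $C^{1,+}$, and $C^2$ versions of the Whitney extension theorem fail for mappings from an infinite-dimensional Banach space into a somewhat euclidean space.
He also gave counterexamples for $C^{1,\om}$-smooth mappings into sufficiently euclidean spaces.
We derive all these results from one inequality, obtained by averaging second differences over the vertices of a cube.
The proof needs no integral estimates and no basic sequences, and for somewhat euclidean targets it does not need the Dvoretzky theorem either.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of H.~Whitney \cite{Wh} and G.~Glaeser \cite{Gl}, a function on a closed subset of $\R^n$ has a $C^k$-smooth, resp. $C^{k,\om}$-smooth extension
as soon as it can be equipped with formal derivatives that obey the corresponding Taylor estimates.
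Such estimates make sense in every Banach space.
For real functions on a Hilbert space they remain sufficient in the $C^{1,1}$ case, as J.~C.~Wells showed in \cite{We}.
More general moduli and some super-reflexive domains are covered by \cite{AM} and \cite{JKZ}.

M.~Johanis \cite{J} discovered that these theorems break down when the target space contains reasonably well complemented euclidean subspaces of large dimension.
The aim of this note is to give a simpler proof of this result.
It has three forms, listed in the following table.
In each of them $X$ is an arbitrary infinite-dimensional Banach space, and the counterexample is a mapping $f\colon A\to Y$ on a closed set $A\subset X$ that satisfies the Whitney-type conditions \W11 and \W2+ (Definition~\ref{d:W}).
\begin{center}
\medskip
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
no extension of class & $C^{1,1}$ or $C^2$ near $0$ & $C^{1,\om}$ near $0$ & $C^{1,+}$ on $X$\\
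\hline
$Y$ & somewhat euclidean & sufficiently euclidean & somewhat euclidean\\
\hline
$A$ & bounded & bounded & unbounded\\
\hline
in \cite{J} & Theorem 23 & Theorem 24 & Theorem 25\\
\hline
here & Theorem~\ref{t:C11} & Theorem~\ref{t:C1om} & Theorem~\ref{t:C1+}\\
\hline
\end{tabular}
\medskip
\end{center}
In \cite{J} condition \W2+ is obtained only for the first of the three.
That paper also contains results on real-valued functions and on injective targets, which are independent of the above and are not treated here.

Two ideas are taken from earlier work.
The first is that a Lipschitz mapping into $\ell_2^k$ can be far from all smooth mappings because small errors in the individual coordinates add up.
In \cite{J} it is attributed to Wells's thesis \cite[Lemma~5.2]{We-th}; see \cite{Ts} for a related non-approximability result.
The second, due to Johanis, converts non-approximability into non-extendability:
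one restricts the Lipschitz mapping to a net and makes it constant on a small ball around each point of the net.

The simplification lies in the following three changes.
\begin{itemize}
\item
In \cite[Lemma~19]{J} the Lipschitz mapping is the coordinatewise absolute value on a solid cube, and its distance from smooth mappings is estimated in $L_2$.
We use instead the coordinatewise product of two vectors of signs.
A smooth mapping has small correlation with a product of two signs, since this correlation is a mixed second difference.
(Averaging over a discrete cube is of course a standard tool in non-linear geometry, going back to P.~Enflo \cite{E}.)
The outcome is inequality~\eqref{e:key}, and each of the three theorems follows by substituting into it.
\item
In \cite[Lemma~22]{J} the finite-dimensional examples all pass through the origin, and they are kept apart by the block projections of a basic sequence.
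We put them into disjoint balls along a ray, in the usual manner of condensing singularities.
One short estimate then gives both Whitney-type conditions.
\item
The cube in $X$ only has to satisfy a lower $\ell_2$-estimate, and this follows in a few lines from John's ellipsoid theorem.
The Dvoretzky theorem is needed only for Theorem~\ref{t:C1om}.
\end{itemize}
Moreover, Theorems~\ref{t:C11} and~\ref{t:C1+} for targets of non-trivial type no longer depend on the theorem of T.~Figiel and N.~Tomczak-Jaegermann \cite{FT} on complemented euclidean subspaces (Remark~\ref{r:type}).

\section{Basic definitions and auxiliary facts}

Throughout, $X$ and $Y$ are infinite-dimensional real Banach spaces.
We write $U(x,r)$ and $B(x,r)$ for open and closed balls, $B_X=B(0,1)$, and $\Ave$ for the arithmetic mean over a finite set.

We call $\om\colon[0,+\infty)\to[0,+\infty]$ a \emph{modulus} if it is non-decreasing and $\lim_{t\to0+}\om(t)=\om(0)=0$.
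Let $g$ be a Fr\'echet differentiable mapping from an open set $U\subset X$ into $Y$.
We say that $Dg$ has modulus $\om$ if $\norm{Dg(x)-Dg(y)}\le\om(\norm{x-y})$ for all $x,y\in U$.
The mapping $g$ is \emph{$C^{1,\om}$-smooth} if $Dg$ has modulus $L\om$ for some $L>0$.
It is \emph{$C^{1,1}$-smooth} if $Dg$ is Lipschitz, and \emph{$C^{1,+}$-smooth} if $Dg$ is uniformly continuous.

\begin{definition}\label{d:W}
Let $A\subset X$ and $f_0=f\colon A\to Y$.
Given mappings $f_j$, $j=1,\dotsc,m$, from $A$ into the spaces of continuous symmetric $j$-linear mappings $X^j\to Y$, put
\[
E_j(x,y)=f_j(y)-\sum_{l=0}^{m-j}\frac1{l!}f_{j+l}(x)[\underbrace{y-x,\dotsc,y-x}_{l\text{ times}},\cdot,\dotsc,\cdot],\qquad x,y\in A,\ j=0,\dotsc,m.
\]
Condition \W1\om{} for $f$ means that, with $m=1$, one can choose $f_1$ so that $\norm{E_j(x,y)}\le\om(\norm{y-x})\norm{y-x}^{1-j}$ for all $x$, $y$, $j$.
Condition \W11 means the same with $\om(t)=Mt$ for some $M\ge0$.
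Condition \W2+ means that, with $m=2$, one can choose $f_1$, $f_2$ so that for each $\ve>0$ there is $\tau>0$ with
$\norm{E_j(x,y)}\le\ve\norm{y-x}^{2-j}$ for all $j$ whenever $\norm{y-x}<\tau$.
\end{definition}

We shall only use the choice $f_1=0$, $f_2=0$.
Let us call $f$ \emph{flat} if the quotient $\norm{f(x)-f(y)}/\norm{x-y}^2$, where $x,y\in A$ are distinct, is bounded and tends to $0$ uniformly as $\norm{x-y}\to0$.
A flat mapping satisfies both \W11 and \W2+, and it is Lipschitz if $A$ is bounded.

By a \emph{$k$-dimensional pair} in $Y$ we mean bounded linear operators $T\colon\ell_2^k\to Y$ and $R=(\phi_1,\dotsc,\phi_k)\colon Y\to\ell_2^k$ such that $\norm T=1$ and $R\circ T$ is the identity.
Its \emph{constants} are
\[
\al=\max_{1\le i\le k}\norm{\phi_i}\qquad\text{and}\qquad\rho=\frac{\norm R}{\sqrt k}.
\]
Since $\phi_i(Te_i)=1$, we have $1\le\al\le\norm R$.

\begin{definition}\label{d:eucl}
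The space $Y$ is \emph{sufficiently euclidean} if for some $C>0$ and every $k\in\N$ it has a $k$-dimensional pair with $\norm R\le C$.
It is \emph{somewhat euclidean} if it has a sequence of pairs, of dimensions tending to infinity, whose constants satisfy $\al_n\rho_n\to0$.
\end{definition}

These are \cite[Definitions~20 and~21]{J}, the first of which is due to C.~Stegall.
The projections appearing there are the operators $T\circ R$, and the normalisation $\norm T=1$ is achieved by passing to $T/\norm T$ and $\norm TR$.

The next fact is a well-known form of the Dvoretzky--Rogers lemma \cite{DR}.
We include a proof.

\begin{fact}\label{f:DR}
For every $m\in\N$ there are $u_1,\dotsc,u_m\in B_X$ such that
\begin{equation}\label{e:lower}
\Bnorm{\sum_{j=1}^mt_ju_j}\ge\frac12\norm t_2\quad\text{for all $t\in\R^m$.}
\end{equation}
\end{fact}
\begin{proof}
Let $E\subset X$ be a subspace of dimension $2m^2$.
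John's theorem \cite{Jo}, applied to the ellipsoid of minimal volume containing $B_E$, provides an inner product on $E$ with norm $\abs\cdot\le\norm\cdot$
and a random vector $u\in E$ with finitely many values such that $\abs u=\norm u=1$ and $\mathbb E\langle x,u\rangle^2=\abs x^2/\dim E$ for every $x\in E$.
For independent copies $u_1,\dotsc,u_m$ of $u$ the expectation of $\sum_{i\ne j}\langle u_i,u_j\rangle^2$ is less than~$\frac12$.
Fix an outcome for which this sum is less than~$\frac12$.
By the Cauchy--Schwarz inequality, $\abs{\sum_jt_ju_j}^2\ge\bigl(1-\frac1{\sqrt2}\bigr)\norm t_2^2\ge\frac14\norm t_2^2$.
\end{proof}

\section{The vector-valued counterexamples}

We begin with the finite-dimensional construction.
It has two parameters: the edge $\eta$ of a cube and the mesh $\de$ of a net in the set of its vertices.

\begin{lemma}\label{l:cube}
Let $(T,R)$ be a $k$-dimensional pair in $Y$ with constants $\al$, $\rho$.
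Let $u_1,\dotsc,u_{2k}\in B_X$ satisfy~\eqref{e:lower} and put $d=\max_\pm\bnorm{\sum_j\pm u_j}$.
Let $\eta,\de>0$ and $r\ge\eta d+\de$.
Then there are a closed set $K\subset U(0,r)$ and a mapping $h\colon K\to Y$ with the following properties.
\begin{enumerate}
\item[(i)] For all $x,y\in K$ we have $\norm{h(x)}\le r^2$ and $\norm{h(x)-h(y)}\le4\norm{x-y}^2$. If $\norm{x-y}<\de/2$, then $h(x)=h(y)$.
\item[(ii)] If $g\colon U(0,r)\to Y$ is a differentiable extension of $h$ and $Dg$ has modulus $\sg$, then
\begin{equation}\label{e:key}
1\le\al\,\frac{\sg(\eta)}\de+4\rho\,\frac{\de+\sg(\de)}\eta.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in\{-1,1\}^{2k}$ put
\[
x_s=\frac\eta2\sum_{j=1}^{2k}s_ju_j,\qquad w(s)=(s_is_{k+i})_{i=1}^k\in\{-1,1\}^k,\qquad F(x_s)=\frac{\de\eta}4\,Tw(s).
\]
The vectors $w(s)$ and $w(t)$ differ in at most as many coordinates as $s$ and $t$ do, so $\norm{w(s)-w(t)}_2\le\norm{s-t}_2\le\frac4\eta\norm{x_s-x_t}$.
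Hence $F$ is well defined and $\de$-Lipschitz on the set $Q\subset U(0,r)$ of all the points $x_s$.
Also, $\norm{F(x_s)}\le\frac14\de\eta\sqrt k\le\de\eta d\le r^2$ by~\eqref{e:lower}.

Let $N$ be a maximal subset of $Q$ whose points have mutual distances at least $\de$.
Put $K=\bigcup_{a\in N}B(a,\de/4)\subset U(0,r)$ and let $h$ be equal to $F(a)$ on $B(a,\de/4)$.
If $x$ and $y$ belong to the balls with centres $a\ne b$, then $\norm{x-y}\ge\frac12\norm{a-b}\ge\frac\de2$ and
\[
\norm{h(x)-h(y)}\le\de\norm{a-b}\le\norm{a-b}^2\le4\norm{x-y}^2.
\]
This proves~(i).

Let $g$ be as in~(ii).
For $G\colon Q\to Y$ define
\[
\Lambda(G)=\frac1k\Ave_s\,\bigl\langle w(s),RG(x_s)\bigr\rangle=\frac1k\sum_{i=1}^k\phi_i\Bigl(\Ave_s\,s_is_{k+i}G(x_s)\Bigr).
\]
The first expression gives $\Lambda(F)=\de\eta/4$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e:norm}
\abs{\Lambda(G)}\le\rho\max_{x\in Q}\norm{G(x)}.
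\end{equation}

Each $x\in Q$ is within distance $\de$ of some $a\in N$.
As $g=F(a)$ near $a$, we have $Dg(a)=0$, and the mean value inequality yields $\norm{g(x)-F(a)}\le\de\sg(\de)$.
Since $\norm{F(x)-F(a)}\le\de^2$, it follows from~\eqref{e:norm} that
\begin{equation}\label{e:close}
\Lambda(F-g)\le\rho\de\bigl(\de+\sg(\de)\bigr).
\end{equation}

To estimate $\Lambda(g)$ we use the second expression.
Fix $i$ and all the signs other than $s_i$ and $s_{k+i}$.
The four remaining points $x_s$ have the form $z$, $z+u$, $z+v$, $z+u+v$ with $u=\eta u_i$ and $v=\eta u_{k+i}$, and the sum of $s_is_{k+i}g(x_s)$ over them is
\[
g(z+u+v)-g(z+v)-g(z+u)+g(z).
\]
By the mean value inequality for $\theta\mapsto g(z+u+\theta v)-g(z+\theta v)$ on $[0,1]$, this vector has norm at most $\eta\sg(\eta)$.
Therefore
\begin{equation}\label{e:smooth}
\Lambda(g)\le\tfrac14\al\eta\sg(\eta).
\end{equation}
Adding \eqref{e:close} and \eqref{e:smooth} and dividing by $\Lambda(F)=\de\eta/4$ we get~\eqref{e:key}.
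\end{proof}

Next we put a sequence of such examples side by side.

\begin{lemma}\label{l:glue}
Suppose that for each $n\in\N$ data as in Lemma~\ref{l:cube} are given, marked by the index $n$, and that the numbers $r_n$ are distinct integer powers of\/~$4$.
Fix a unit vector $e\in X$ and put $U_n=U(3r_ne,r_n)$.
Then there are a closed set $A\subset\{0\}\cup\bigcup_nU_n$ and a flat mapping $f\colon A\to Y$ with the following property.
If $g\colon U_n\to Y$ is differentiable, $g=f$ on $A\cap U_n$, and $Dg$ has modulus $\sg$, then
\begin{equation}\label{e:keyn}
\frac1n\le\al_n\frac{\sg(\eta_n)}{\de_n}+4\rho_n\frac{\de_n+\sg(\de_n)}{\eta_n}.
\end{equation}
\end{lemma}
\begin{proof}
Take $K_n$ and $h_n$ from Lemma~\ref{l:cube}, put $A_n=3r_ne+K_n$ and $A=\{0\}\cup\bigcup_nA_n$, and define
\[
f(0)=0,\qquad f(3r_ne+x)=\tfrac1nh_n(x)\quad\text{for $x\in K_n$.}
\]
Every $x\in U_n$ satisfies $2r_n<\norm x<4r_n$.
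Hence the balls $U_n$ are disjoint and can accumulate only at $0$, so $A$ is closed.
Comparing norms we also see that
\begin{equation}\label{e:apart}
\text{if $x\in A_n$ and $y\in A\setminus A_n$, then $\norm{x-y}\ge r_n$, and so $\norm{f(x)}\le\tfrac1n\norm{x-y}^2$.}
\end{equation}

Let $m\in\N$ and let $x,y\in A$ satisfy $\norm{x-y}<\de_n/2$ for all $n<m$ (for $m=1$ this is no restriction).
To prove that $f$ is flat it suffices to show that $\norm{f(x)-f(y)}\le\frac4m\norm{x-y}^2$.
If one of the two points lies in some $A_n$ with $n<m$, then so does the other by~\eqref{e:apart}, and $f(x)=f(y)$ by~(i).
Otherwise the estimate follows from~(i) when both points lie in the same $A_n$, and from~\eqref{e:apart} and $f(0)=0$ when they do not.

Finally, \eqref{e:keyn} follows from (ii) applied to $x\mapsto ng(3r_ne+x)$, whose derivative has modulus $n\sg$.
\end{proof}

\begin{theorem}\label{t:C11}
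Let $Y$ be somewhat euclidean.
Then there are a closed set $A\subset B_X$ and a Lipschitz mapping $f\colon A\to Y$ satisfying \W11 and \W2+
such that no $C^{1,1}$-smooth mapping on an open neighbourhood $U$ of\/ $0$ agrees with $f$ on $A\cap U$.
The same holds for $C^2$-smooth mappings.
\end{theorem}
\begin{proof}
Choose pairs with $\al_n\rho_n\le n^{-4}$ and take the vectors in $X$ from Fact~\ref{f:DR}.
Put $r_n=4^{-n}$ and $\de_n=n^2\al_n\eta_n$, where $\eta_n>0$ is so small that $\eta_nd_n+\de_n\le r_n$.
Lemma~\ref{l:glue} gives a flat mapping $f$ on a closed set $A\subset B_X$.
Suppose that $g\colon U\to Y$ agrees with $f$ on $A\cap U$ and $Dg$ is $L$-Lipschitz.
For all large $n$ we have $U_n\subset U$, and \eqref{e:keyn} with $\sg(t)=Lt$ gives
\begin{equation}\label{e:absurd}
\frac1n\le\frac L{n^2}+4(1+L)n^2\al_n\rho_n\le\frac{5L+4}{n^2}.
\end{equation}
This is false for $n>5L+4$.
The last assertion follows because a mapping that is $C^2$-smooth near $0$ is $C^{1,1}$-smooth on a small ball around~$0$.
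\end{proof}

\begin{theorem}\label{t:C1om}
Let $Y$ be sufficiently euclidean and let $\om$ be a modulus.
Then there are a closed set $A\subset B_X$ and a Lipschitz mapping $f\colon A\to Y$ satisfying \W11 and \W2+
such that no $C^{1,\om}$-smooth mapping on an open neighbourhood $U$ of\/ $0$ agrees with $f$ on $A\cap U$.
\end{theorem}
If $\liminf_{t\to0+}\om(t)/t>0$, then $\om(t)\ge ct$ on $[0,2]$ for some $c>0$, and so a positive multiple of $f$ satisfies \W1\om.
Thus, as in \cite{J}, we obtain a counterexample to the $C^{1,\om}$ extension theorem.
\begin{proof}
Put $r_n=4^{-n}$.
First choose $\de_n\in(0,r_n/2]$ with $\de_n+\om(\de_n)\le r_n/n^2$.
Then choose $k_n\in\N$ so large that $\eta_n=r_n/(4\sqrt{k_n})$ satisfies $\om(\eta_n)\le\de_n/n^2$.
Take a $k_n$-dimensional pair with $\norm{R_n}\le C$, so that $\al_n\le C$ and $\rho_n/\eta_n\le4C/r_n$.
By the Dvoretzky theorem \cite{D}, $X$ contains a $2$-isomorphic copy of $\ell_2^{2k_n}$,
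that is, $2k_n$ vectors satisfying both~\eqref{e:lower} and $\bnorm{\sum_jt_ju_j}\le\norm t_2$.
For these vectors $d_n\le\sqrt{2k_n}$, and hence $\eta_nd_n+\de_n\le r_n$.

Let $A\subset B_X$ and $f$ be given by Lemma~\ref{l:glue}.
If $g\colon U\to Y$ agrees with $f$ on $A\cap U$ and $Dg$ has modulus $L\om$ with $L\ge1$,
then \eqref{e:keyn} gives $1/n\le CL/n^2+16CL/n^2$ for all large $n$, which is impossible.
\end{proof}

\begin{theorem}\label{t:C1+}
Let $Y$ be somewhat euclidean.
Then there are a closed set $A\subset X$ and a mapping $f\colon A\to Y$ satisfying \W11 and \W2+ that has no $C^{1,+}$-smooth extension to~$X$.
\end{theorem}
\begin{proof}
Take the same pairs and vectors as in the proof of Theorem~\ref{t:C11}.
Put $\eta_n=1$ and $\de_n=n^2\al_n\ge1$, and let $r_n\ge d_n+\de_n$ form an increasing sequence of powers of~$4$.
Let $f$ be given by Lemma~\ref{l:glue} and suppose that $g$ is a $C^{1,+}$-smooth extension of $f$ to~$X$.
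Subdividing segments we see that the least modulus $\sg$ of $Dg$ is sub-additive.
So it is finite, and $\sg(t)\le Lt$ for $t\ge1$, where $L=2\sg(1)$.
Thus \eqref{e:keyn} again gives~\eqref{e:absurd} for every $n$, a contradiction.
\end{proof}

\begin{remark}\label{r:type}
The constant $\rho$ enters the proof of Lemma~\ref{l:cube} only through~\eqref{e:norm}.
As $w(s)$ is uniformly distributed on $\{-1,1\}^k$, this inequality remains true if we redefine $\rho$ as $\frac1k\Ave_\pm\bnorm{\sum_i\pm\phi_i}$.
So Theorems~\ref{t:C11} and~\ref{t:C1+} hold whenever $\al\rho$ can be made arbitrarily small in this weaker sense.

Now let $Y$ have non-trivial type.
Then $Y^*$ has some type $p>1$ (see \cite[Chapter~13]{DJT}).
The Dvoretzky theorem and the Hahn--Banach theorem give, for every $k$, a $k$-dimensional pair in $Y$ with $\al\le2$, and the type inequality in $Y^*$ gives $\rho=O(k^{1/p-1})$.
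Hence both theorems hold for $Y$, and no estimate of the norms of projections is required.
\end{remark}

\end{document}
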